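# Counting Nice Error Bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nice error bases have solvable index groups, but they have been classified only in special degrees. We determine their number asymptotically. For a fixed prime $p$, there are $(1+O(p^{-m}))\,p^{m(m-1)(2m+5)/6}/|\mathrm{GL}_m(p)|$ inequivalent nice error bases of degree $p^m$, and almost all have an index group of nilpotency class two. Almost all nice error bases of degree at most $x$ act on qubits and belong, up to equivalence, to one explicit family of Clifford operators.

## I. Introduction

Quantum error control starts from a basis of unitary operators in which errors are expanded. Codes are easiest to construct when this basis is closed under multiplication up to phases, as the Pauli basis is. Knill [14] called such bases nice and asked which groups they generate. Modulo phases, a nice error basis of degree $n$ is a group of order $n^2$, its index group.

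Klappenecker and Rötteler [12] settled the abelian case and listed the index groups of degree at most 11. They also deduced from a theorem of Howlett and Isaacs [11] that every index group is solvable. Later classifications cover the degrees $p^2$ [17] and the square-free degrees [9]. In general the structure can be intricate. A nilpotent index group need not have a normal Lagrangian subgroup [3], and a nice error basis need not be equivalent to a monomial one [13].

This paper describes all but a vanishing proportion of the nice error bases of large degree. Let $\mathcal N(n)$ be the number of inequivalent nice error bases of degree $n$, and let $\mathcal I(n)$ be the number of their index groups. For a fixed prime $p$, put
$$F(m)=\frac{p^{m(m-1)(2m+5)/6}}{|\mathrm{GL}_m(p)|}=p^{m^3/3-m^2/2-5m/6+O(1)} .$$
We prove in Theorem 3 that
$$\mathcal N(p^m)=\bigl(1+O(p^{-m})\bigr)F(m),\qquad \mathcal I(p^m)=\bigl(1+O(p^{-m})\bigr)\frac{F(m)}{p-1},$$
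and that almost every index group of degree $p^m$ satisfies $G'=Z(G)=\Phi(G)\cong\mathbf Z_p^m$. Theorem 4 shows that, among all degrees up to $x$, the largest power of two accounts for almost all bases. Theorem 5 writes these bases down.

The closest earlier work concerns the enumeration of all finite groups, begun by Higman [10] and Sims [18]. Bläser, Li, Qiao and Rogovskyy [4] sharpened the count of groups with central elementary abelian Frattini subgroup. Su and Xia [19] and Li and Qiao [15] recently proved that almost all $p$-groups are of this kind, and that almost all finite groups are 2-groups. These results do not describe the index groups, which form only a proportion $p^{-(7/27+o(1))m^3}$ of the groups of order $p^{2m}$.

Our outline is the same as theirs: count orbits for the groups of class two, show that the others are rare, and use Pyber's theorem [16] for mixed orders. For the middle step they build on Sims's count of presentations, whereas we use a group analogue of symplectic reduction.

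## II. Error Bases

A *nice error basis* of degree $n$ is a family of unitary $n\times n$ matrices $\rho(g)$, indexed by a group $G$ of order $n^2$. It is required that $\rho(1)=I$, that $\operatorname{tr}\rho(g)=0$ for $g\ne1$, and that $\rho(g)\rho(h)$ is a scalar multiple of $\rho(gh)$. The scalars define a class $\omega\in H^2(G,\mathbf T)$, where $\mathbf T$ is the circle group.

A class arises in this way exactly when it is *nondegenerate*, meaning that it has an irreducible projective representation of degree $|G|^{1/2}$ [12]. It then has no other irreducible projective representation. We call $(G,\omega)$ a *pair* of degree $n$, and often omit $\omega$.

Two bases are *equivalent* if they agree up to phases after a substitution $E\mapsto UEU'$ with fixed unitaries $U,U'$. For nice error bases, some $UE_0U'$ is then scalar, so the bases are conjugate up to phases. Hence $\mathcal N(n)$ counts the pairs of degree $n$ up to isomorphism.

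Let $\tilde G$ be the group generated by the basis and $\mathbf T$. Its center is $\mathbf T$. A tilde denotes the preimage of a subgroup, or a lift of an element, in $\tilde G$.

For a $p$-group $G$, let $\Omega(G)$ be the group of central elements of order dividing $p$. Fix a primitive $p$th root of unity $\zeta$. The pairing $\langle w,g\rangle=[\tilde w,\tilde g]$ on $\Omega(G)\times G$ is bilinear with values in $\langle\zeta\rangle$. Since $Z(\tilde G)=\mathbf T$, it gives an embedding
$$\Omega(G)\hookrightarrow (G/\Phi(G))^* . \tag{1}$$

Logarithms are to the base $p$, and cohomology is written additively. We use the following standard facts about a $p$-group $X$ of order at most $p^t$.

- It has at most $p^{kt}$ subgroups of order at most $p^k$, and at most $p^{kt}$ subgroups of index at most $p^k$.
- It has a presentation with at most $t$ generators and $t^2$ relations. Hence $|H^2(X,L)|\le|L|^{t^2}$ for a finite module $L$. Also $|H^2(X,\mathbf T)|\le p^{t^2}$.
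- A group containing $X$ with index $p$ as a normal subgroup is determined by an automorphism and an element of $X$.

For arbitrary finite groups, the $p$-part of cohomology embeds in that of a Sylow $p$-subgroup. Finally, the extensions of a group $E$ by a group $Q$ with a given outer action, if there are any, correspond to $H^2(Q,Z(E))$ [5, IV.6].

## III. Index Groups of Φ-Class Two

A $p$-group $G$ is of *Φ-class 2* if $\Phi(G)\le\Omega(G)$. We count these pairs first. Their cohomological description is closely related to that of groups with a normal Lagrangian subgroup in [2], [3], [8].

Let $0\le j\le m$, $d=m+j$ and $c=m-j$. Let $V=\mathbf F_p^d$, and let $W\subseteq V^*$ have dimension $c$. An element $x\in V$ acts on $\tilde W=\mathbf T\times W$ by $(t,w)\mapsto(t\zeta^{w(x)},w)$.

By (1), a pair of Φ-class 2 and degree $p^m$ is an extension $\tilde G$ of $V$ by $\tilde W$, with $W=\Phi(G)$, for some $j$. The stabilizer $P$ of $W$ in $\mathrm{GL}(V)$ acts on $H^2(V,\tilde W)$, and classes in one orbit give isomorphic extensions.

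Let $\iota$ be the map on cohomology induced by $\mathbf F_p\cong\langle\zeta\rangle\subset\mathbf T$. Up to sign, the connecting maps of $\mathbf T\to\tilde W\to W$ are $u\otimes w\mapsto\iota(uw)$. Put
$$\mathcal K=\ker\bigl(\psi\colon H^2(V,\mathbf F_p)\otimes W\to H^3(V,\mathbf T)\bigr),\qquad \psi(u\otimes w)=\iota(uw).$$
Then $H^2(V,\tilde W)$ maps onto $\mathcal K$, and the image $\kappa$ of $\tilde G$ is the class of the central extension $G=G_\kappa$.

**Lemma 1.** *Let $h(t)=(t^3+5t)/6$. Then $\dim\mathcal K=c\binom{d+1}2-h(d)+h(2j)$, and the kernel of $H^2(V,\tilde W)\to\mathcal K$ has dimension $\binom{2j}2$.*

*Proof.* The groups $H^i(V,\mathbf T)$, $i\ge1$, have exponent $p$, so $\iota$ is onto. For $i\ge2$, the dimension $\binom{d+i-1}{i}$ of $H^i(V,\mathbf F_p)$ is the sum of those of $H^{i-1}(V,\mathbf T)$ and $H^i(V,\mathbf T)$. This gives $\dim H^3(V,\mathbf T)=h(d)$.

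Let $\partial$ be the Bockstein map. The kernel of restriction to $W^\perp$ on $H^*(V,\mathbf F_p)$ is the ideal generated by $W$ and $\partial W$. Since $\iota\partial=0$, we have $\iota(u\,\partial w)=\pm\iota(w\,\partial u)$ for $u,w\in V^*$. Restriction is split by inflation, so the image of $\psi$ is the kernel of $H^3(V,\mathbf T)\to H^3(W^\perp,\mathbf T)$.

The group $H^2(V,\mathbf T)$ consists of the alternating forms on $V$. The cokernel of the preceding connecting map therefore consists of the alternating forms on $W^\perp$. Both claims follow, as $\dim W^\perp=2j$. □

For $j=0$ we get $H^2(V,\tilde W)\cong\mathcal K$, of dimension $m(m-1)(2m+5)/6$. In this case every class gives a pair. Indeed, $V$ permutes regularly the $p^m$ characters of $\tilde W$ that are the identity on $\mathbf T$, so each induces irreducibly.

**Lemma 2.** *Let $j\le m^{2/3}$.*

*(a) The sum of $|\{\kappa\in\mathcal K: g\kappa=s\kappa\}|$ over all $(g,s)\ne(1,1)$ in $P\times\mathbf F_p^\times$ is $O(p^{-m^2/4})|\mathcal K|$.*

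*(b) If $j=0$, then all but a proportion $O(p^{-m^2/4})$ of the classes $\kappa$ satisfy $G_\kappa'=Z(G_\kappa)=W$, and $(1\otimes g)\kappa\notin\mathcal K$ for every nonscalar $g\in\mathrm{GL}(W)$.*

*Proof.* We may assume that $m$ is large.

*Step 1.* For $g\in\mathrm{GL}(V^*)$, let $k(g)$ be the largest dimension of a subspace $U$ with $U\cap gU=0$. For a largest $U$, every $u\notin U+gU$ has $gu\in U+gU+\langle u\rangle$. Hence $g$ acts as a scalar $\lambda$ on a complement of $U+gU$, modulo $U+gU$, and $g-\lambda$ has rank at most $4k(g)$.

Thus at most $p^{8kd+1}$ elements have $k(g)=k$, and $k(g)=0$ only for scalars. Suppose that each nonscalar $g$ defines a subspace of $\mathcal K$ of codimension at least $km^2/3$, where $k=\min(k(g),\lfloor m/20\rfloor)$. Then the orders of these subspaces add up to $O(p^{-m^2/4})|\mathcal K|$. We prove this codimension bound for the conditions in (a) and (b). Choose $U$ of dimension $k$ with $U\cap gU=0$.

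*Step 2.* Let $\mathcal K_U$ consist of the classes in $\mathcal K$ that vanish on $U^\perp$. The classes of $H^2(V,\mathbf F_p)\otimes W$ vanishing on $U^\perp$ form a space of dimension at least $ck(d-k/2)$. The map $\psi$ sends it into a space of dimension $h(d)-h(d-k)\le k(d^2/2+1)$.

If $\kappa\in\mathcal K_U$ and $g\kappa=s\kappa$, then $\kappa$ also vanishes on $(gU)^\perp$. It then lies in $(U\cdot gU)\otimes W$, which has dimension $ck^2$. So the codimension of the eigenspace is at least
$$ck(d-k/2)-k(d^2/2+1)-ck^2\ge km^2/3 .$$

Scalars matter only for odd $p$. A scalar $\lambda$ on $V^*$ acts as $\lambda^2$ on the classes $\partial w\otimes w'-\partial w'\otimes w$, and as $\lambda^3$ on the classes $ww'\otimes w$. Each family spans a subspace of $\mathcal K$ of dimension at least $\binom c2$. Since $\lambda^2=\lambda^3=s$ forces $\lambda=s=1$, part (a) follows.

*Step 3.* Let $j=0$. For $u,y,y'\in V^*$, the class $\kappa(u,y,y')=uy\otimes y'-yy'\otimes u$ lies in $\mathcal K$. Let $u$ run through a basis of $U$, and let $y<y'$ run through a basis of a complement of $U+gU$. The restriction of $\psi((1\otimes g)\kappa(u,y,y'))$ to $U^\perp$ is $-\iota(yy'\,gu)$.

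These classes are independent, as one sees by pulling back to a free abelian group mapping onto $U^\perp$. So the condition $(1\otimes g)\kappa\in\mathcal K$ has codimension at least $k\binom{m-2k}2\ge km^2/3$.

Finally, suppose that $G_\kappa'=Z(G_\kappa)=W$ fails. Then the commutator map takes values in a hyperplane $W_1$ of $W$, or it has a nonzero vector $x$ in its radical. In the second case put $W_1=x^\perp$. Take $u\notin W_1$, and take $y<y'$ from a basis of $W_1$. The classes $\kappa(u,y,y')$ show that either condition has codimension at least $\binom{m-1}2$. There are fewer than $2p^m$ such conditions. □

For $j=0$, call $\kappa$ *generic* if it satisfies (b) and $g\kappa=s\kappa$ only for $(g,s)=(1,1)$. We use the same word for the corresponding pair.

**Theorem 1.** *There are $(1+O(p^{-m}))F(m)$ pairs of Φ-class 2 and degree $p^m$, and all but a proportion $O(p^{-m})$ are generic. The group of a generic pair occurs in exactly $p-1$ pairs, all of them generic.*

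*Proof.* Let $j=0$. By Lemma 2 and the orbit counting lemma, the number of orbits and the number of generic orbits are both $(1+O(p^{-m^2/4}))F(m)$. Distinct generic orbits give nonisomorphic pairs, because an isomorphism preserves $W=\Phi(G)$ and the pairing (1).

In general, $|P|$ is within a constant factor of $p^{d^2-2jc}$. Lemma 1 gives
$$\dim H^2(V,\tilde W)-(d^2-2jc)=\frac{m(m-1)(2m+5)}6-m^2-j^2\Bigl(m-\frac{2j}3\Bigr)-\frac{3j^2}2-\frac j6 .$$
For $1\le j\le m^{2/3}$, Lemma 2(a) shows that there are $O(p^{-j^2(m-2j/3)})F(m)$ orbits. For larger $j$, even the number of classes is at most $p^{4m^2-m^{7/3}/3}F(m)$. The total over $j\ge1$ is $O(p^{-m})F(m)$.

Let $\kappa$ be generic. By (1), any nondegenerate class on $G_\kappa$ defines an isomorphism $g\colon W\to V^*$, and the resulting pair corresponds to $(1\otimes g)\kappa\in\mathcal K$. So $g$ is a scalar $s$. The $p-1$ classes $s\kappa$ are generic, define isomorphic groups, and lie in distinct orbits. □

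## IV. Reduction

We now pass from degree $p^m$ to degree $p^{m-1}$. The construction is the analogue of reduction for symplectic Lie algebras [1]; see [3] for symplectic forms on groups.

Let $z\in\Omega(G)$ be nontrivial, with a lift $\tilde z$ of order $p$. Let $M=z^\perp$, and choose $x\in\tilde G$ with $\tilde z^x=\zeta\tilde z$. Put $K=M/\langle z\rangle$ and $\tilde K=\tilde M/\langle\tilde z\rangle$.

The element $x$ permutes the eigenspaces of $\tilde z$ cyclically. By Clifford's theorem, the fixed space of $\tilde z$ is an irreducible $\tilde K$-module of dimension $p^{m-1}$. Thus $(K,\omega_K)$ is a pair, which we call a *reduction* of $G$.

Let $\alpha$ be the automorphism of $K$ induced by $x$, and let $\beta\in H^2(K,\mathbf F_p)$ be the class of $M\to K$. The *drop* of the reduction is $k=\log|G'|-\log|K'|$. Write $\mathrm{IA}(K)$ for the group of automorphisms acting trivially on $K/K'$.

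**Lemma 3.** *(a) We have $\alpha^*\omega_K-\omega_K=\iota(\beta)$.*

*(b) Given $\tilde K$ and $\alpha$, there are at most $p^{8m}$ possibilities for $\tilde G$.*

*(c) Given $K$ and $k$, the automorphism $\alpha$ lies in one of at most $p^{4km}$ cosets of $\mathrm{IA}(K)$. Moreover, $|\mathrm{IA}(K)|\le p^{(m-1)^2}$.*

*Proof.* The group $\tilde M$ is the central extension of $K$ by $\mathbf T\times\langle\tilde z\rangle$ with class $(\omega_K,\beta)$. Conjugation by $x$ induces $\alpha$ on $K$ and $t\tilde z^i\mapsto t\zeta^i\tilde z^i$ on the kernel. Comparing the $\mathbf T$-components gives (a).

The kernel of $\iota$ on $H^2(K,\mathbf F_p)$ is a quotient of $\mathrm{Hom}(K,\mathbf T)$. So (a) leaves at most $p^{2m}$ choices for $\beta$, and hence for $\tilde M$. The action of $x$ on $\tilde M$ is determined up to $\mathrm{Hom}(K,\mathbf T\times\mathbf Z_p)$, which has order at most $p^{4m}$. Multiplying $x$ by a scalar normalizes the scalar part of $x^p$, leaving at most $p^{2m}$ choices for $x^p$. This proves (b).

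Let $E$ be the image of $G'$ in $K$. Then $|E:K'|\le p^k$, and $\alpha$ acts trivially on $K/E$. There are at most $p^{2km}$ choices for $E$, and at most $p^{2km}$ homomorphisms $K/K'\to E/K'$. Finally, if $K$ has $d$ minimal generators and $|K'|=p^f$, then $|\mathrm{IA}(K)|\le p^{df}$ and $d+f\le2(m-1)$. □

A *chain* of length $\ell$ is a sequence $G=G_0,G_1,\dots,G_\ell$ of successive reductions. Its drop is the sum of the individual drops, and is at most $2m$. A drop of at most $k$ can be distributed over the steps in at most $2^{k+\ell}$ ways.

Let $\mathcal S$ be a set of pairs of degree $p^{m-\ell}$. By Lemma 3, the number of pairs with a chain of length $\ell$ and drop at most $k$ that ends in $\mathcal S$ is at most
$$|\mathcal S|\;p^{(m^3-(m-\ell)^3)/3+9(\ell+k)m}. \tag{2}$$
If a restriction on one step improves the bound in Lemma 3(c) on the number of $\alpha$ by some factor, then (2) improves by the same factor. Taking $\ell=m$ gives, for all $p$ and $m$,
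$$\mathcal N(p^m)\le p^{m^3/3+27m^2}. \tag{3}$$

## V. Large Centers

Call a pair of degree $p^m$ *$\varepsilon$-regular* if $|\Omega(G)\cap G'|\ge p^{(1-\varepsilon)m}$. We show that irregular pairs are very rare. For a $p$-group $X$, put $\nu(X)=\log|X':X'\cap Z(X)|$. This number does not increase on passing to subgroups or quotients.

**Lemma 4.** *Let $0<\delta\le2^{-12}$ and $n\ge140$. If $|K|=p^{2n}$ and $|\mathrm{IA}(K)|\ge p^{(1-\delta)n^2}$, then $K$ has a subgroup $Y$ of index at most $p^{16}$ with $\nu(Y)\le3\sqrt\delta\,n$.*

*Proof.* Let $d$ be the minimal number of generators of $K$, and let $|K'|=p^f$. From $df\ge(1-\delta)n^2$ and $d+f\le2n$ we get $d\ge n/2$ and $df\le n^2$. For $Y\le K$, put $\lambda(Y)=\log|K':C_{K'}(Y)|$. Note that $\nu(Y)\le\lambda(Y)$.

*Step 1.* We use the measuring argument of Chermak and Delgado [6]. The function $\Lambda(Y)=\log|Y|-\lambda(Y)/\sqrt\delta$ satisfies
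$$\Lambda(\langle Y_1,Y_2\rangle)+\Lambda(Y_1\cap Y_2)\ge\Lambda(Y_1)+\Lambda(Y_2),$$
because both $\log|Y|$ and $\log|C_{K'}(Y)|$ do. So there is a unique largest subgroup $R$ maximizing $\Lambda$, and it is normal. Comparison with the trivial subgroup gives $\lambda(R)\le2\sqrt\delta\,n$. For every $Y$ we have $\Lambda(Y\cap R)\ge\Lambda(Y)$, and therefore
$$\log|YR/R|\le\lambda(Y)/\sqrt\delta. \tag{4}$$

*Step 2.* Choose minimal generators $x_1,\dots,x_d$ of $K$ whose first members map to minimal generators of $K/R$. Put $K_i=\langle x_1,\dots,x_i\rangle$ and $Y_i=K_{i-1}\cap K_{i-1}^{x_i}$. Then $|K_{i-1}:Y_i|\le|K_i:K_{i-1}|$.

Suppose that an element of $\mathrm{IA}(K)$ fixes $K_{i-1}$ pointwise and sends $x_i$ to $x_iw$. If $y=u^{x_i}\in Y_i$ with $u\in K_{i-1}$, then $y=u^{x_iw}=y^w$. So $w\in C_{K'}(Y_i)$. It follows that $|\mathrm{IA}(K)|\le\prod_i|C_{K'}(Y_i)|$, and hence $\sum_i\lambda(Y_i)\le\delta n^2$.

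*Step 3.* Fewer than $n/8$ indices have $\lambda(Y_i)>8\delta n$, and fewer than $n/8$ have $|K_i:K_{i-1}|>p^{16}$. Choose $i>d/2$ with neither property. By (4),
$$\log|K_{i-1}R/R|\le8\sqrt\delta\,n+16<n/4-1\le i-1 .$$
So $x_1,\dots,x_{i-1}$ are dependent modulo $\Phi(K)R$. By their choice, $K_{i-1}R=K$. Thus $Y=Y_iR$ has index at most $p^{16}$, and $\lambda(Y)\le8\delta n+2\sqrt\delta\,n\le3\sqrt\delta\,n$. □

The next definition allows $G$ to have mixed order, which is needed in Section VII. Let $p^{2m}$ be the $p$-part of $|G|$. A *$(\theta,B)$-frame* consists of normal $p$-subgroups $S\le Y$ of $G$ such that
$$|S|\le B,\qquad |G:Y|\le B,\qquad \tilde S\le Z(\tilde Y),\qquad \nu(Y/S)\le\theta m .$$

**Lemma 5.** *For all $\theta,\Gamma>0$ there is a $B$ such that, for large $m$, all but $p^{m^3/3-\Gamma m^2}$ pairs of degree $p^m$ have a $(\theta,B)$-frame.*

*Proof.* Put $\delta=\min(\theta^2/9,2^{-12})$ and $\ell=\lceil2(\Gamma+27)/\delta\rceil$. Choose a chain of length $m$ for each pair. For the pairs with $|\mathrm{IA}(G_i)|<p^{(1-\delta)(m-i)^2}$ for all $1\le i\le\ell$, the exponent in (3) improves by at least $\delta\ell m^2/2$. These pairs may be discarded.

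For the others, Lemma 4 applies to some $G_i$ with $i\le\ell$. It gives subgroups $L\trianglelefteq Y_0\le G$ with $|L|\le p^\ell$, $|G:Y_0|\le p^{\ell+16}$ and $\nu(Y_0/L)\le\theta m$. Here "bounded" will mean bounded independently of $m$.

The core $N$ of $Y_0$ has bounded index. The subgroup $L\cap N$ has boundedly many conjugates, all normal in $N$, so their product $S_0$ has bounded order. Let $Y$ consist of the elements of $N$ whose lifts centralize $\tilde S_0$. It has bounded index, and $S=Y\cap S_0$ completes a frame. □

Given a frame, put
$$D=Y'S,\qquad \bar C=C/S=(D/S)\cap Z(Y/S),\qquad Q=G/D,\qquad A=Y/D .$$
Then $|D:C|\le p^{\theta m}$. The group $\tilde C$ lies in the second center of $\tilde Y$, so it commutes with $\tilde Y'$. Hence $\tilde C\le Z(\tilde D)$, and $\tilde C$ is a $Q$-module.

Fix a character $\chi$ of $\tilde S$ that is the identity on $\mathbf T$. Define a bilinear pairing on $\bar C\times A$ by $\langle w,y\rangle=\chi([\tilde w,\tilde y])$. Its radical $C_0=A^\perp\le\bar C$ satisfies
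$$|C_0|\le B. \tag{5}$$
Indeed, the $|C|$ characters of $\tilde C$ that are the identity on $\mathbf T$ all lie under the same irreducible representation of $\tilde G$. They therefore form one $G$-orbit, and each $Y$-orbit has at least $|C|/B$ members. On the other hand, the $Y$-orbit of an extension of $\chi$ has at most $|\bar C:C_0|$ members.

Let $|A|=p^a$ and $|\bar C|=p^c$, so that $a+c\le2m$. Let $d$ be the least number of generators of the $Q$-module $A$. Let $r$ be the rank of the group of $Q$-fixed elements of order dividing $p$ in $\bar C$.

**Lemma 6.** *For $0<\varepsilon<1$ there is a $\theta\in(0,\varepsilon)$ with the following property. For every $B$ and large $m$, at most $p^{(1/3-\theta)m^3}$ pairs have a $(\theta,B)$-frame violating one of the conditions*
$$a\le(1+\varepsilon)m,\qquad d\ge(1-\varepsilon)m,\qquad r\ge(1-\varepsilon)m\ \text{ if $G$ is a $p$-group}.$$

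*Proof.* Implied constants in this proof may depend on $B$.

*Step 1.* We first fix the groups $\tilde S\le\tilde C\le\tilde D$ and $A\le Q$, and the outer action of $Q$ on $\tilde D$. The group $D$ arises from an abelian group by at most $\theta m$ extensions of degree $p$, each with at most $p^{6m^2}$ choices. The class of $\tilde D$, the subgroups, and the group $Q$, which has an abelian normal subgroup of bounded index, contribute $p^{O(m^2)}$.

An element of $Y$ acts trivially on $S$ and on $C/S$, and $D$ is generated by $C$ and at most $\theta m$ further elements. So there are at most $p^{2\theta m^2+O(m)}$ possibilities for its action on $\tilde D$. The group $Q$ is generated by at most $2m$ elements of $A$ and $B$ others. Altogether there are at most $p^{10\theta m^3+O(m^2)}$ choices. They determine $a,c,d,r$ and, once $\chi$ is chosen, the pairing.

*Step 2.* For each choice, the number of pairs is at most
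$$|H^2(Q,Z(\tilde D))|\le p^{4\theta m^3}|H^2(Q,\tilde C)| .$$
Consider the composite
$$H^2(Q,\tilde C)\to H^2(Q,\bar C)\to H^2(A,\bar C)\to\mathrm{Hom}(\Lambda^2A,\bar C),$$
where the last map takes commutators. The first kernel is bounded by $|H^2(Q,\tilde S)|$. The second is bounded by $|H^2(Q/A,\bar C)|\,|H^1(Q/A,\mathrm{Hom}(A,\bar C))|$, by the Hochschild–Serre spectral sequence. The third is $\mathrm{Ext}(A,\bar C)$. All three have order $p^{O(m^2)}$.

Let $\mathcal B$ be the image of the composite. Every $b\in\mathcal B$ is $Q$-equivariant. In an extension of $Q$ by $\tilde C$, the preimage of $A$ has class at most three. The Hall–Witt identity therefore gives
$$\langle b(x,y),z\rangle\,\langle b(y,z),x\rangle\,\langle b(z,x),y\rangle=1. \tag{6}$$

*Step 3.* Take submodules $1=X_0<X_1<\dots$ ending in $A$, where $X_{i+1}$ is generated by $X_i$ and one element $x_{i+1}$. Suppose that $b\in\mathcal B$ vanishes on $X_i\times A$. By (6), its values lie in $X_i^\perp$. If also $b(x_{i+1},\cdot)$ vanishes, then $b$ vanishes on $X_{i+1}\times A$, by equivariance. Hence
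$$|\mathcal B|\le\prod_i|\mathrm{Hom}(A/X_i,X_i^\perp)|. \tag{7}$$
We apply (7) in three ways. Put $\eta=\varepsilon^3/14$.

First suppose that $c<(1-\eta)m$. Choose the $x_i$ so that $X_i^\perp$ decreases until it reaches $C_0$. By (5),
$$\log|\mathcal B|\le\sum_{i<c}(2m-c-i)(c-i)+O(m^2)=\frac{m^3-(m-c)^2(m+2c)}3+O(m^2).$$
This is at most $(1-\eta^2)m^3/3+O(m^2)$.

Otherwise $a\le a_1:=(1+\eta)m$, so the first condition holds. Since $X_i^\perp/C_0$ embeds in the dual of $A/X_i$, the $i$th factor of (7) is at most $p^{(a-i)^2+O(m)}$. If $d<(1-\varepsilon)m$, use a sequence of $d$ generators. This gives
$$\log|\mathcal B|\le\bigl(a_1^3-(\varepsilon m)^3\bigr)/3+O(m^2). \tag{8}$$

If $G$ is a $p$-group and $r<(1-\varepsilon)m$, use a composition series. Then $x_{i+1}$ is $Q$-fixed modulo $X_i$, so the homomorphism $b(x_{i+1},\cdot)\colon A/X_i\to\bar C$ above is equivariant. There are at most $p^{r(a-i)}$ equivariant homomorphisms, by induction along the series. Since
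$$\sum_{t\le a_1}t\min(t,r)\le\bigl(a_1^3-(a_1-r)^3\bigr)/3+O(m^2),$$
we again obtain (8).

As $(1+\eta)^3-\varepsilon^3\le1-\eta^2$, any violation gives $\log|\mathcal B|\le(1-\eta^2)m^3/3+O(m^2)$. Steps 1 and 2 add $14\theta m^3+O(m^2)$ to the exponent. So $\theta=\eta^2/48$ suffices. □

**Theorem 2.** *For all $0<\varepsilon<1$ and $\Gamma>0$, and for large $m$, all but $p^{m^3/3-\Gamma m^2}$ pairs of degree $p^m$ are $\varepsilon$-regular.*

*Proof.* Apply Lemma 6 with $\varepsilon/4$, and then Lemma 5 with $\Gamma+1$. We may assume that $G$ has a frame with
$$\log|[A,Q]|\le a-d\le\varepsilon m/2,\qquad r\ge(1-\varepsilon/4)m .$$
Let $W_1/S$ consist of the $Q$-fixed elements of order dividing $p$ in $\bar C$ that are orthogonal to $[A,Q]$. Then $|W_1|\ge p^{(1-3\varepsilon/4)m}$.

For $w\in W_1$, the map $f(y)=[\tilde w,\tilde y]$ is an equivariant homomorphism $A\to\tilde S$. So $f([A,Q])$ is a normal subgroup of $\tilde G$. It lies in $\ker\chi$, and thus meets the center $\mathbf T$ trivially. As $\tilde G$ is nilpotent, it is trivial. Hence $f(A)\le Z(\tilde G)=\mathbf T$, which means that $W_1$ centralizes $Y$ in $G$.

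Consider the homomorphisms $W_1\to S$ given by $w\mapsto w^p$ and by $w\mapsto[w,g]$, where $g$ runs through a transversal of $Y$. Their common kernel has bounded index and lies in $\Omega(G)$. Since $W_1\le Y'S$, intersecting with $G'$ loses only a further bounded factor. □

## VI. Prime Power Degree

A regular pair that is not of Φ-class 2 has a short chain ending in an almost split reduction. We will see that such a reduction allows only about $p^{m^2/2}$ automorphisms $\alpha$, instead of $p^{m^2}$.

**Lemma 7.** *Let $G$ be an $\varepsilon$-regular pair of degree $p^m$ that is not of Φ-class 2. Then $G$ has a chain of length at most $4\varepsilon m+2$ whose last extension $M\to K$ splits over a subgroup of index at most $p^{4\varepsilon m+2}$ in $K$.*

*Proof.* Put $W=\Omega(G)\cap\Phi(G)$ and $|\Phi(G):W|=p^e$. Then $1\le e\le2\varepsilon m$, by (1).

*Step 1.* For $y\in G$, let $G_y=\{g:[g,y]\in W\}$. It has index at most $|(G/W)'|\le p^e$. The map $g\mapsto[g,y]$ is a homomorphism $G_y\to W$, so $\Phi(G_y)$ centralizes $y$.

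The last nontrivial term of the lower exponent-$p$ central series of $G/W$ is generated by commutators and $p$th powers. Thus there is an element $z=[u,v]$ or $z=u^p$ whose image in $G/W$ is central of order $p$; in the second case put $v=u$.

If $y\in G_u\cap G_v$, then $z\in\Phi(G_y)$ commutes with $y$. So $C_G(z)$ has index at most $p^{2e}$. It follows that $W_0=[z,G]\langle z^p\rangle\le W$ has rank at most $2e+1$.

*Step 2.* We find a subgroup $U\ge W$ of index at most $p^{2e+2}$ with $z\notin U$.

If $z$ is not central, choose $y$ with $[z,y]\ne1$, and choose a linear form $\varphi$ on $W$ that does not vanish on $[z,y]$. Take $U=\{g\in G_y:\varphi([g,y])=0\}$.

If $z$ is central, then $z^p\ne1$, since $z\in\Phi(G)\setminus W$. Choose $y$ with $\langle z^p,y\rangle\ne1$, and let $U$ be the kernel of the homomorphism $G_y\to\mathbf T$, $g\mapsto[\tilde g,\tilde y^p]$. Its image is cyclic, and $G$ has exponent at most $p^{e+2}$. Moreover, $z\notin U$ by the choice of $y$, and $W\le U$ because $y^p\in\Phi(G)$.

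*Step 3.* Reduce successively by a basis of $W_0$. The result is $W_0^\perp/W_0$, in which $z$ is central of order $p$. The subgroup $(U\cap W_0^\perp)/W_0$ avoids $z$ and has index at most $p^{2e+2}$. Now reduce by $z$. The intersection of this subgroup with $M$ gives the required splitting. □

**Theorem 3.** *Let $p$ be a fixed prime. As $m\to\infty$,*
$$\mathcal N(p^m)=\bigl(1+O(p^{-m})\bigr)F(m),\qquad\mathcal I(p^m)=\bigl(1+O(p^{-m})\bigr)\frac{F(m)}{p-1}.$$
*All but a proportion $O(p^{-m^2/3})$ of the nice error bases of degree $p^m$ have an index group of Φ-class 2. All but a proportion $O(p^{-m})$ have an index group with $G'=Z(G)=\Phi(G)\cong\mathbf Z_p^m$.*

*Proof.* Fix a small $\varepsilon>0$ and let $m$ be large. The implied constants in the terms $O(\varepsilon m^2)$ below are absolute.

*Step 1.* Let $K$ be an $\varepsilon$-regular pair of degree $p^n$, where $m-4\varepsilon m-2\le n<m$. Let $U\le K$ have index at most $p^{4\varepsilon m+2}$. We claim that in each coset of $\mathrm{IA}(K)$, the proportion of $\alpha$ for which $\alpha^*\omega_K-\omega_K$ vanishes on $U$ is at most $p^{-m^2/2+O(\varepsilon m^2)}$.

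Put $V=K/\Phi(K)$ and $W=\Omega(K)\cap K'$. The maps $\tau_f(y)=yf(y)$, with $f\in\mathrm{Hom}(V,W)$, form a subgroup of $\mathrm{IA}(K)$. Multiplying lifts in $\tilde K$ shows that $\tau_f^*\omega_K-\omega_K$ is the class $\beta_f$ of the bicharacter $(y,y')\mapsto\langle f(y),y'\rangle$.

If $\alpha$ and $\tau_f\circ\alpha$ both have the stated property, then $\beta_f$ vanishes on $U_1=\alpha(U)$. Let $V_1$ be the image of $U_1$ in $V$. The kernel of inflation $H^2(V_1,\mathbf T)\to H^2(U_1,\mathbf T)$ has order at most $p^{2n}$, by the five-term exact sequence.

As $f$ varies, the classes $\beta_f$ give all alternating forms $w\wedge w'$ on $V_1$ with $w,w'$ in the image of $W$ in $V_1^*$. That image has dimension at least $(1-\varepsilon)n-4\varepsilon m-2$. So these forms span a space of dimension at least $m^2/2-O(\varepsilon m^2)$. The claim follows, since $f\mapsto\beta_f$ is linear.

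*Step 2.* Put $\rho_m=\max_{n<m}\mathcal N(p^n)/F(n)$. We count the pairs that are not of Φ-class 2. By Theorem 2, at most $p^{m^3/3-m^2}$ of them are irregular. For each of the others, take the chain of Lemma 7, with length $\ell$ and end $K$.

Suppose that $K$ is irregular. Theorem 2 with $\Gamma=112$, together with (2), leaves at most $p^{m^3/3-m^2}$ pairs for each $\ell$.

Suppose that $K$ is regular. By (1), we have $|G'|\le p^{(1+\varepsilon)m}$, so the drop is at most $2\varepsilon m+\ell$. By Lemma 3(a), the last automorphism $\alpha$ has the property in Step 1, for one of $p^{O(\varepsilon m^2)}$ subgroups $U$. For each $\ell$, the bound (2) therefore improves to
$$\rho_mF(m-\ell)\,p^{(m^3-(m-\ell)^3)/3-m^2/2+O(\varepsilon m^2)}\le\rho_mF(m)\,p^{-m^2/2+O(\varepsilon m^2)} .$$

For sufficiently small $\varepsilon$, there are thus at most $(1+\rho_m)F(m)p^{-m^2/3}$ pairs that are not of Φ-class 2.

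*Step 3.* Theorem 1 now gives
$$\mathcal N(p^m)/F(m)\le1+O(p^{-m})+(1+\rho_m)p^{-m^2/3}.$$
By induction, $\rho_m$ is bounded. All assertions follow from Step 2 and Theorem 1. For $\mathcal I(p^m)$, note that each group of a generic pair is counted exactly $p-1$ times in $\mathcal N(p^m)$, and that there are only $O(p^{-m})F(m)$ other pairs. □

## VII. Arbitrary Degree

We need two known results. DeMeyer and Janusz [7] showed that a nondegenerate class restricts to a nondegenerate class on each Sylow subgroup. Pyber [16] showed that there are at most $t^{O(\mu(t))}$ groups of order $t$ with prescribed isomorphism types of Sylow subgroups. Here $\mu(t)$ is the largest exponent in the prime factorization of $t$, and the implied constant is absolute.

Together with (3) and the bound on $H^2(X,\mathbf T)$ in Section II, they give
$$\mathcal N(n)\le n^{O(\mu(n))}\prod_q q^{m_q^3/3}\qquad\text{for } n=\prod_q q^{m_q}. \tag{9}$$
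From now on $p=2$.

**Theorem 4.** *If $2^M\le x<2^{M+1}$, then*
$$\sum_{n\le x}\mathcal N(n)=\bigl(1+O(2^{-M^2/2})\bigr)\mathcal N(2^M)=\bigl(1+O(1/x)\bigr)\frac{2^{M(M-1)(2M+5)/6}}{|\mathrm{GL}_M(2)|}.$$

*Proof.* *Step 1.* Write $n=2^mk\le x$ with $k$ odd, and put $L=M+1$ and $u=L-m$. Then $\log k<u\le L$. As $(\log3)^2>2$, the bound (9) gives
$$\log\mathcal N(n)\le\frac{(L-u)^3+u^3/2}3+O(L^2)\le\frac{L^3}3-\frac{uL^2}6+O(L^2).$$
So there is an absolute constant $u_0$ such that the degrees with $u>u_0$ contribute at most $2^{-M^2}F(M)$ in total.

Boundedly many degrees remain. Each has $k<2^{u_0}$, and each has $m\le M-1$ unless $n=2^M$. Since $F(M)/F(M-1)=2^{M^2+O(M)}$, it suffices to prove, for each fixed odd $k$, that
$$\mathcal N(2^mk)\le F(m)\,2^{o(m^2)}. \tag{10}$$

*Step 2.* Fix a small $\varepsilon>0$, and take $\theta$ from Lemma 6. Let $G$ be a pair of degree $2^mk$, with Sylow 2-subgroup $P$. The core $Y$ of $P$ has index at most $B=(k^2)!$.

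By Theorem 2 with large $\Gamma$ and Pyber's theorem, fewer than $F(m)$ pairs have a Sylow 2-subgroup that is not $(\theta/2)$-regular. For the others, (1) gives $\nu(Y)\le\nu(P)\le\theta m$. So $Y$ and $S=1$ form a $(\theta,B)$-frame. By Lemma 6, we may assume that $a-d\le2\varepsilon m$.

Let $g\in G$ have odd order, so that $A=C_A(g)\times[A,g]$. Every simple quotient of the $\langle g\rangle$-module $[A,g]$ has order at least 4. Hence $d\le a-\frac12\log|[A,g]|$, and $|[A,g]|\le2^{4\varepsilon m}$.

As $S=1$, the pairing on $C\times A$ is $G$-invariant. Thus (5) gives $|[C,g]|\le B\,|[A,g]|$. By coprime action,
$$|Y:C_Y(g)|\le|[A,g]|\,|D:C|\,|[C,g]|\le2^{10\varepsilon m}$$
for large $m$. The action of $g$ on $Y$ is determined by $C_Y(g)$ and the images of at most $10\varepsilon m$ further elements. This leaves at most $2^{40\varepsilon m^2}$ possibilities.

*Step 3.* The group $G$ is generated by $P$ and at most $B$ elements of odd order. There are $O(F(m))$ choices for the pair $P$, and $2^{O(m)}$ for $Y$. There are boundedly many choices for $G/Y$ with its embedded copy of $P/Y$ and its chosen generators. The actions of the elements of odd order contribute at most $2^{40B\varepsilon m^2}$.

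These data determine the outer action of $G/Y$ on $Y$. The extension class in $H^2(G/Y,Z(Y))$ and the embedding of $P$ in $G$ each contribute $2^{O(m)}$. Finally, $\omega$ is determined by its restrictions to Sylow subgroups, and the odd ones have bounded order. Since $\varepsilon$ was arbitrary, (10) follows. □

## VIII. Example

We now construct the typical bases. Choose symmetric $m\times m$ matrices $J_1,\dots,J_m$ over $\mathbf F_2$, and put $J_v=\sum_lv_lJ_l$ for $v\in\mathbf F_2^m$. Regard the entries of $J_v$ as the integers 0 and 1. Then $q_v(x)=x^{\mathsf T}J_vx$ is well defined modulo 4 for $x\in\mathbf F_2^m$.

Let $D_v=\mathrm{diag}(i^{q_v(x)})$, a product of phase gates and controlled-$Z$ gates. With the Pauli operators $X^v|x\rangle=|x+v\rangle$ and $Z^w|x\rangle=(-1)^{w\cdot x}|x\rangle$, put
$$\mathcal E(J_1,\dots,J_m)=\{X^vZ^wD_v\mid v,w\in\mathbf F_2^m\}.$$

**Theorem 5.** *Each $\mathcal E(J_1,\dots,J_m)$ is a nice error basis. All but a proportion $O(1/x)$ of the nice error bases of degree at most $x$ are equivalent to one of these, with $m=\lfloor\log_2x\rfloor$.*

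*Proof.* Modulo 4, we have $q_v(x+y)=q_v(x)+q_v(y)+2x^{\mathsf T}J_vy$, and $q_v+q_{v'}-q_{v+v'}$ is twice a linear form. So the set is closed under multiplication up to phases. Its members other than $I$ have trace zero. Thus it is a nice error basis.

The operators $Z^w$ form a central subgroup $W$ of the index group, with quotient $V=\mathbf F_2^m$. The basis therefore corresponds to a class $\kappa\in\mathcal K$ with $j=0$.

Recall that a class in $H^2(V,W)$ is determined by its squaring map, which depends linearly on the class. Here $(X^vD_v)^2$ is a multiple of $Z^w$ with $w=J_vv+\mathrm{diag}(J_v)$. So $(J_1,\dots,J_m)\mapsto\kappa$ is linear.

On its kernel, the trilinear form $t(v,x,y)=x^{\mathsf T}J_vy$ satisfies $t(v,v,x)=t(v,x,x)$. Polarizing in $v$ shows that $t$ is fully symmetric. Its coefficients also satisfy $t_{aab}=t_{abb}$, so the kernel has dimension at most $\binom m3+\binom m2+m=h(m)$.

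By Lemma 1, the map is onto $\mathcal K$. Hence the family contains every generic pair, and Theorems 1, 3 and 4 finish the proof. □

For $m=2$, the space $\mathcal K$ has eight elements. They give the index groups $\mathbf Z_2^4$ and $\mathbf Z_4^2$, the product of $\mathbf Z_2$ with the dihedral group of order 8, and $\mathbf Z_2^2\rtimes\mathbf Z_4$. This agrees with the two nonabelian index groups of degree 4 found in [12].

## IX. Conclusions

Although every index group is solvable, almost every index group is a 2-group of class two. The corresponding bases are monomial and consist of Clifford operators. Choosing the matrices $J_l$ at random gives an asymptotically uniform sample from all nice error bases of degree at most $x$.

The results are asymptotic, and the implied constants in Theorem 3 may depend on $p$. That theorem does not use the classification of finite simple groups, which enters Theorems 4 and 5 only through Pyber's bound. An exact classification in every degree remains open.
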